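\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\def\R{{\mathbb R}}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\T{{\mathbb T}}
\def\F{{\mathscr F}}
\def\ee{\mathrm{e}}
\def\dd{\,\mathrm{d}}
\newcommand{\pa}[1]{\overleftarrow{#1}}

\begin{document}

\centerline{\Large\bf A short proof of the Hu--Shi theorem on the}
\smallskip
\centerline{\Large\bf most visited sites of biased walks on trees}

\bigskip
\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \small

\noindent{\slshape\bfseries Summary.} Hu and Shi found the asymptotics of the local times of a randomly biased walk on a Galton--Watson tree in the slow regime, and deduced that its most visited sites are tight. We give a short proof of their theorem, including the estimate at the root, which they import from a companion paper. Doob's maximal inequality controls all distant vertices at once. The scale $n/\log n$ and the limiting constant come from the recursion for the Laplace transform of the return time and from Taylor's formula. Beyond textbook probability, we use only the almost sure limits of the additive and derivative martingales.

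\bigskip

\noindent{\slshape\bfseries Keywords.} Randomly biased walk, Galton--Watson tree, local time, favourite site, derivative martingale.

\bigskip

\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.} 60J80, 60G50, 60K37.

}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\T$ be a supercritical Galton--Watson tree with root $\varnothing$. We write $|x|$ for the generation of a vertex $x$ and $\pa{x}$ for its parent. The root is given an extra parent $\pa{\varnothing}$, which does not belong to $\T$. Each vertex $y\ne\varnothing$ of $\T$ carries a weight $A(y)>0$. The tree and the weights are generated together: the vectors $(A(y),\ \pa{y}=x)$, whose lengths are the offspring numbers, are i.i.d. They define an environment $\omega$ by $\omega(\pa{\varnothing},\varnothing):=1$ and, for $x\in\T$,
$$
\omega(x,\pa{x}):=\frac{1}{1+\sum_{z:\,\pa{z}=x}A(z)},
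\qquad
\omega(x,y):=A(y)\,\omega(x,\pa{x})\quad\hbox{if }\pa{y}=x .
$$
The randomly biased walk $(X_n)$, introduced by Lyons and Pemantle~\cite{LP}, starts from $\varnothing$ and has transition probabilities $\omega$. Its quenched law is $P_\omega$, the law of the environment is $\P$, and $\p:=\int P_\omega\,\P(\mathrm{d}\omega)$ is the annealed law. Conditioning $\P$ and $\p$ on $\T$ being infinite gives $\P^*$ and $\p^*$.

The {\bf potential} is the branching random walk given by $V(\varnothing):=0$ and $V(y):=V(\pa{y})-\log A(y)$. Our hypotheses are those of Hu and Shi~\cite{HS15}: the potential is in the boundary case,
\begin{equation}
\E\Big(\sum_{|x|=1}\ee^{-V(x)}\Big)=1,
\qquad
\E\Big(\sum_{|x|=1}V(x)\,\ee^{-V(x)}\Big)=0,
\label{boundary}
\end{equation}
and, $\nu$ being the number of children of the root, there is $\delta>0$ with
\begin{equation}
\E\Big(\sum_{|x|=1}\ee^{-(1+\delta)V(x)}\Big)
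+\E\Big(\sum_{|x|=1}\ee^{\delta V(x)}\Big)
+\E(\nu^{1+\delta})<\infty .
\label{moments}
\end{equation}
This condition is preserved when $\delta$ decreases, so we take $\delta\le1$.

The local times and the set of most visited sites are
$$
L_n(x):=\sum_{i=1}^n{\bf 1}_{\{X_i=x\}},
\qquad
\mathscr{A}_n:=\Big\{x\in\T:\ L_n(x)=\max_{y\in\T}L_n(y)\Big\}.
$$
Erd\H os and R\'ev\'esz~\cite{ER} asked whether the most visited sites of simple random walk on $\mathbb Z$ are tight. They are not: they escape to infinity (Bass and Griffin~\cite{BG}), and so do those of Sinai's walk \cite{HS00}. Hu and Shi~\cite{HS15} discovered that the answer is the opposite on trees. Their main theorem gives the first-order asymptotics of $L_n(x)$, and has the following consequence.

\medskip

\noindent{\bf Corollary \ref{c:main}} (\cite{HS15}). {\it Under \eqref{boundary} and \eqref{moments}, the environment determines a finite set that contains $\mathscr{A}_n$ with $\p^*$-probability tending to $1$.}

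\medskip

The proof in \cite{HS15} rests on three substantial results. Two come from \cite{HS16}: the asymptotics of $L_n(\varnothing)$, whose proof is the most technical part of that paper, and the fact that the walk avoids a certain stopping line. The third is the $(\log n)^3$ law for the maximal displacement \cite{FHS}. Distant vertices are then treated by a union bound, which requires a deviation inequality and fluctuation estimates for a one-dimensional random walk. Later work on maximal local times, by D.~Chen, de Raph\'elis and Hu~\cite{CRH} and by X.~Chen and de Raph\'elis~\cite{CR}, concerns the diffusive and subdiffusive regimes, and does not cover \eqref{boundary}.

The proof given here uses none of these three results. It involves no stopping line, no change of measure and no fluctuation theory. The theorem, the two steps of the proof and the origins of our tools are described in the next section.

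\section{Statement of results}

The symmetrized potential $U$ is defined by
\begin{equation}
\ee^{-U(x)}:=\frac{\ee^{-V(x)}}{\omega(x,\pa{x})}
=\ee^{-V(x)}+\sum_{y:\,\pa{y}=x}\ee^{-V(y)},
\qquad x\in\T .
\label{U}
\end{equation}
We also set
$$
W_k:=\sum_{|x|=k}\ee^{-V(x)},
\qquad
D_k:=\sum_{|x|=k}V(x)\,\ee^{-V(x)},
\qquad
\sigma^2:=\E\Big(\sum_{|x|=1}V(x)^2\,\ee^{-V(x)}\Big).
$$
The following classical fact is the only result on branching random walks that we quote.

\begin{fact}
\label{f:mart}
Assume \eqref{boundary} and \eqref{moments}.

{\rm (i) (Biggins~\cite{B77}, Lyons~\cite{Lyons})} $W_k\to0$, $\P$-a.s.

{\rm (ii) (Biggins and Kyprianou~\cite{BK}, A\"id\'ekon~\cite{A13})} $D_k$ has a finite limit $D_\infty$, $\P$-a.s., and $D_\infty>0$, $\P^*$-a.s.
\end{fact}

The walk is reversible, with conductance $\ee^{-V(x)}$ on the edge $\{\pa{x},x\}$. Thus $W_k$ is the conductance of a cutset, and (i) shows that the walk is recurrent. Since $\ee^{-U(x)}\le W_{|x|}+W_{|x|+1}$, (i) also shows that $U(x)\to\infty$ as $|x|\to\infty$. In particular, the set $\mathscr{U}_{\min}$ of vertices at which $U$ attains its minimum is a.s.\ finite and non-empty.

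\begin{theorem}
\label{t:main}
Assume \eqref{boundary} and \eqref{moments}. As $n\to\infty$,
\begin{equation}
\sup_{x\in\T}\Big|\frac{L_n(x)}{n/\log n}-\frac{\sigma^2}{4D_\infty}\,\ee^{-U(x)}\Big|\to0,
\qquad\hbox{in $\p^*$-probability.}
\label{uniform}
\end{equation}
In particular, for every $\varepsilon>0$,
\begin{equation}
\sup_{x\in\T}P_\omega\Big\{\Big|\frac{L_n(x)}{n/\log n}-\frac{\sigma^2}{4D_\infty}\,\ee^{-U(x)}\Big|>\varepsilon\Big\}\to0,
\qquad\hbox{in $\P^*$-probability.}
\label{quenched}
\end{equation}
\end{theorem}

\begin{corollary}
\label{c:main}
Assume \eqref{boundary} and \eqref{moments}. Then $\p^*(\mathscr{A}_n\subset\mathscr{U}_{\min})\to1$.
\end{corollary}

Statement \eqref{quenched} is Theorem 2.1 of \cite{HS15}. The stronger form \eqref{uniform} is not asserted there, although it can be obtained by combining that theorem with Proposition 2.3 of the same paper. Our contribution is the proof.

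Let $\tau_m$ be the $m$-th time $i\ge1$ at which $(X_{i-1},X_i)=(\pa{\varnothing},\varnothing)$. Under $P_\omega$, these times cut the walk into i.i.d.\ excursions. We determine separately the local times accumulated in $m$ excursions and the duration of these excursions.

\begin{proposition}
\label{p:space}
Assume \eqref{boundary} and \eqref{moments}. As $m\to\infty$,
$$
\sup_{x\in\T}\Big|\frac{L_{\tau_m}(x)}{m}-\ee^{-U(x)}\Big|\to0,
\qquad\hbox{in $\p$-probability.}
$$
\end{proposition}

\begin{proposition}
\label{p:time}
Assume \eqref{boundary} and \eqref{moments}. As $m\to\infty$,
$$
\frac{\tau_m}{m\log m}\to\frac{4D_\infty}{\sigma^2},
\qquad\hbox{in $\p$-probability.}
$$
\end{proposition}

For Proposition \ref{p:space} we use the branching structure of edge local times, for which see A\"id\'ekon and de Raph\'elis~\cite{AR}. Their sum over a generation is a martingale, which serves in \cite{CRH,CR} to define a change of measure. Our observation is that, because $W_k\to0$, the maximal inequality for this martingale is all one needs.

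Proposition \ref{p:time} is a reformulation of the asymptotics in probability of $L_n(\varnothing)$ in \cite[Proposition 2.4]{HS16}, and we prove it from scratch. We start from a recursion used in the subdiffusive regime by Hu~\cite{Hu}, in the spirit of \cite{HS07}. Turning such a recursion into a Poisson equation for a random walk step is an idea of Durrett and Liggett~\cite{DL}; see also \cite{BIM}. Recovering a tail from a smoothed version of it is familiar from Goldie~\cite{Goldie}. Finally, we reach $D_\infty$ by conditioning on an early generation and using truncated first moments, as Boutaud and Maillard~\cite{BM} do for the Seneta--Heyde norming.

The two propositions are proved in Sections \ref{s:space} and \ref{s:time}, and Section \ref{s:end} deduces the theorem and its corollary.

We denote by $\F_k$ the $\sigma$-field generated by the tree and the potential up to generation $k$, and write $a\wedge b:=\min(a,b)$. The letter $C$ stands for a positive finite constant that depends only on the law of the environment and may change from line to line.

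\section{Proof of Proposition \ref{p:space}}
\label{s:space}

Let $N_m(x)$ be the number of jumps from $\pa{x}$ to $x$ up to time $\tau_m$, so that $N_m(\varnothing)=m$. Since $X_{\tau_m}=X_0$, every edge has been crossed equally often in both directions at time $\tau_m$. Hence
\begin{equation}
L_{\tau_m}(x)=N_m(x)+\sum_{y:\,\pa{y}=x}N_m(y)\le Z_{|x|}+Z_{|x|+1},
\qquad\hbox{where } Z_k:=\sum_{|z|=k}N_m(z).
\label{edge}
\end{equation}

Given $\omega$, we may construct the walk from independent lists, one for each vertex $x$: the list of $x$ is an i.i.d.\ sequence with law $\omega(x,\cdot)$, and gives the successive jumps out of $x$. If $y$ is a child of $x$, then $N_m(y)$ is the number of entries equal to $y$ that precede the $N_m(x)$-th entry equal to $\pa{x}$ in the list of $x$. By induction, $N_m(x)$ depends only on the lists of the strict ancestors of $x$. The mean number of entries $y$ before the first entry $\pa{x}$ is $A(y)$. So, given $\omega$ and the lists of the generations before $|x|$, the mean of $N_m(y)$ is $A(y)N_m(x)$. This has two consequences.

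First, $E_\omega[N_m(x)]=m\,\ee^{-V(x)}$. Thus $E_\omega[L_{\tau_m}(x)]=m\,\ee^{-U(x)}$ and $E_\omega(Z_k)=mW_k$.

Second, let $\mathscr{G}_k$ be generated by $\F_k$ and the lists of the generations before $k$. Given $\mathscr{G}_k$, the weights of the children of a vertex in generation $k$ have their original law, so their sum has mean $1$. Therefore $\e(Z_{k+1}\,|\,\mathscr{G}_k)=Z_k$: under $\p$, the sequence $(Z_k)$ is a non-negative martingale.

Let $a>0$. By Doob's maximal inequality, for all $m$ and $k$,
$$
\p\Big\{\sup_{j\ge k}Z_j>am\,\Big|\,\F_k\Big\}\le\frac{\e(Z_k\,|\,\F_k)}{am}=\frac{W_k}{a}.
$$
For $|x|\ge k$, we have $L_{\tau_m}(x)\le2\sup_{j\ge k}Z_j$ by \eqref{edge}, and $\ee^{-U(x)}\le2\sup_{j\ge k}W_j$ by \eqref{U}. For each of the finitely many $x$ with $|x|<k$, the law of large numbers gives $L_{\tau_m}(x)/m\to\ee^{-U(x)}$, $P_\omega$-a.s. Consequently,
$$
\limsup_{m\to\infty}\,\p\Big\{\sup_{x\in\T}\Big|\frac{L_{\tau_m}(x)}{m}-\ee^{-U(x)}\Big|>2a\Big\}
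\le\E\Big(1\wedge\frac{W_k}{a}\Big)+\P\Big\{\sup_{j\ge k}W_j>a\Big\}.
$$
The right-hand side tends to $0$ as $k\to\infty$, by Fact \ref{f:mart}\,(i).\hfill$\Box$

\section{Proof of Proposition \ref{p:time}}
\label{s:time}

For $0<\lambda<\ee^{-1}$ and $x\in\T$, put
$$
\beta(x):=1-E_{x,\omega}\big[(1-\lambda)^{(1+T_{\pa{x}})/2}\big],
\qquad
B(x):=\sum_{y:\,\pa{y}=x}A(y)\beta(y),
$$
where $E_{x,\omega}$ refers to the walk started at $x$, and $T_{\pa{x}}$ is the hitting time of $\pa{x}$. We have $\lambda\le\beta(x)\le1$. Given $\F_k$, the variables $\beta(x)$, $|x|=k$, are independent copies of $\beta(\varnothing)$. Conditioning on the first step gives
$$
1-\beta(x)=\omega(x,\pa{x})(1-\lambda)+\sum_{y:\,\pa{y}=x}\omega(x,y)(1-\beta(y))(1-\beta(x)).
$$
After division by $\omega(x,\pa{x})$, this becomes $(1-\beta(x))(1+B(x))=1-\lambda$, that is,
\begin{equation}
\beta(x)=B(x)+\lambda-\beta(x)B(x).
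\label{rec}
\end{equation}
We normalize by setting
$$
\rho:=\lambda\log\frac1\lambda,
\qquad
Y(x):=\frac{\beta(x)}{\rho}.
$$

\begin{lemma}
\label{l:tail}
Assume \eqref{boundary} and \eqref{moments}. There is a constant $C$ such that
\begin{align}
\P\{Y(\varnothing)>t\}&\le\frac Ct
&&\hbox{for all $t>0$ and $0<\lambda<\ee^{-1}$,}
\label{tail}\\
\limsup_{\lambda\to0}\Big|\E[Y(\varnothing)\wedge\ee^v]-\frac{2v}{\sigma^2}\Big|&\le C
&&\hbox{for all $v\ge0$.}
\label{mean}
\end{align}
\end{lemma}

We first show how the lemma gives the proposition.

\medskip

\noindent{\it Proof of Proposition \ref{p:time}.} We claim that, as $\lambda\to0$,
\begin{equation}
Y(\varnothing)\to\frac{2D_\infty}{\sigma^2},
\qquad\hbox{in $\P$-probability.}
\label{Ylimit}
\end{equation}
Fix $k\ge1$ and let $\Sigma:=\sum_{|x|=k}\ee^{-V(x)}Y(x)$. Multiplying \eqref{rec} by $\ee^{-V(x)}/\rho$ and summing over $|x|<k$, we get
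$$
|Y(\varnothing)-\Sigma|\le\Big(\frac\lambda\rho+\rho\max_{|x|\le k}Y(x)^2\Big)\sum_{j=0}^kW_j .
$$
The maximum is tight, by \eqref{tail} and the finiteness of each generation. So $Y(\varnothing)-\Sigma\to0$ in probability.

Let $\Sigma':=\sum_{|x|=k}[(\ee^{-V(x)}Y(x))\wedge1]$. Given $\F_k$, its terms are independent, and \eqref{tail} yields
$$
\P\{\Sigma'\ne\Sigma\,|\,\F_k\}\le CW_k,
\qquad
\mathrm{Var}(\Sigma'\,|\,\F_k)\le\sum_{|x|=k}\int_0^12t\,\frac{C\ee^{-V(x)}}{t}\dd t=2CW_k .
$$
If $W_k\le1$, then $V(x)\ge0$ whenever $|x|=k$, and \eqref{mean} with $v=V(x)$ yields
$$
\limsup_{\lambda\to0}\Big|\E(\Sigma'\,|\,\F_k)-\frac{2D_k}{\sigma^2}\Big|\le CW_k .
$$
Let $a>0$. We apply Chebyshev's inequality given $\F_k$, on the event $\{W_k<1\wedge(a/C)\}$, and then Fatou's lemma. This gives
$$
\limsup_{\lambda\to0}\,\P\Big\{\Big|Y(\varnothing)-\frac{2D_k}{\sigma^2}\Big|>3a\Big\}
\le\P\Big\{W_k\ge1\wedge\frac aC\Big\}+\E\Big[1\wedge\Big(CW_k+\frac{2CW_k}{a^2}\Big)\Big].
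$$
Letting $k\to\infty$ and using Fact \ref{f:mart}, we obtain \eqref{Ylimit}.

Now fix $\theta>0$ and, for large $m$, define $\lambda$ by $1-\lambda=\ee^{-2\theta/(m\log m)}$. Then $m\rho\to2\theta$. Under $P_\omega$, the time $\tau_m$ is a sum of $m$ independent copies of $1+T_{\pa{\varnothing}}$. So by \eqref{Ylimit},
$$
E_\omega\big[\ee^{-\theta\tau_m/(m\log m)}\big]=(1-\rho\,Y(\varnothing))^m\to\ee^{-4\theta D_\infty/\sigma^2},
\qquad\hbox{in $\P$-probability.}
$$
The cases $\theta=1$ and $\theta=2$, together with bounded convergence, show that $\ee^{-\tau_m/(m\log m)}\to\ee^{-4D_\infty/\sigma^2}$ in $L^2(\p)$. The proposition follows.\hfill$\Box$

\bigskip

Before proving the lemma, we record what the hypotheses provide. Let $\xi$ be a random variable whose law is given by
$$
\E[h(\xi)]=\E\Big[\sum_{|y|=1}A(y)\,h(\log A(y))\Big],
\qquad h\ge0\hbox{ Borel.}
$$
By \eqref{boundary} and \eqref{moments}, $\E(\xi)=0$, $\E(\xi^2)=\sigma^2$, $\E(\ee^{\delta\xi})<\infty$ and $\E(\ee^{-\xi})=\E(\nu)\in(1,\infty)$. In particular, $\xi$ has moments of all orders, $0<\sigma^2<\infty$, and $\P\{\xi>0\}>0$. Next, let $M:=\sum_{|y|=1}(1+A(y))$. The variable $Q:=\nu^{1+\delta}+\sum_{|y|=1}(1+A(y))^{1+\delta}$ is integrable, and H\"older's inequality gives $M\le\nu^{\delta/(1+\delta)}Q^{1/(1+\delta)}\le Q^{(1+2\delta)/(1+\delta)^2}$. Hence
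\begin{equation}
\E(M^{1+\eta})<\infty,
\qquad\hbox{with }\eta:=\frac{\delta^2}{1+2\delta}\in(0,1).
\label{M}
\end{equation}

\medskip

\noindent{\it Proof of Lemma \ref{l:tail}.} Write $\beta:=\beta(\varnothing)$, $B:=B(\varnothing)$, $\mu:=\E(\beta)$ and $\ell:=\log(1/\rho)$. Note that $\lambda\le\lambda\ell\le\rho$, and that $\lambda\ell/\rho\to1$ as $\lambda\to0$. For $u\in\R$, define
$$
g(u):=\ee^{-u}\,\P\{\beta>\ee^{-u}\},
\qquad
G(u):=\E(\beta\wedge\ee^{-u})=\int_u^\infty g(t)\dd t,
$$
and $\Phi(u):=G(u)-\E[G(u+\xi)]$. Both $g(u)$ and $G(u)$ are at most $\ee^{-u}$. On $(-\infty,0]$, we have $g=0$ and $G=\mu$. The plan is to show that $\Phi$ is a smoothed version of $\frac{\sigma^2}{2}g'$, and that it is close to $\lambda$ on most of $[0,\ell]$.

\medskip

{\it First step: two identities.} Let $H(u):=\mu-G(u)=\int_{-\infty}^ug(t)\dd t$. By Taylor's formula,
$$
\int_{-\infty}^u[G(t)-G(t+\xi)]\dd t=\int_u^{u+\xi}H(t)\dd t
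=\xi H(u)+\int_0^\xi(\xi-w)\,g(u+w)\dd w .
$$
We take expectations; Fubini's theorem applies because $\int_\R|G(t)-G(t+\xi)|\dd t=\mu|\xi|$. Since $\E(\xi)=0$, we obtain
\begin{equation}
\frac{\sigma^2}{2}\,\E[g(u+\zeta)]=\int_{-\infty}^u\Phi(t)\dd t,
\label{taylor}
\end{equation}
where $\zeta$ has the probability density equal to $\frac{2}{\sigma^2}\E[(\xi-w)^+]$ for $w>0$ and to $\frac{2}{\sigma^2}\E[(w-\xi)^+]$ for $w<0$. The law of $\zeta$ does not depend on $\lambda$, and satisfies $\E|\zeta|<\infty$ and $\P\{\zeta>0\}>0$.

On the other hand, $\E[G(u+\xi)]=\E\sum_{|y|=1}[(A(y)\beta(y))\wedge\ee^{-u}]$ by the definition of $\xi$. Therefore
\begin{equation}
\Phi(u)=\E\big[\beta\wedge\ee^{-u}-B\wedge\ee^{-u}\big]
-\ee^{-u}\,\E\Big[\Big(\sum_{|y|=1}b_y-1\Big)^{\!+}\Big],
\label{Phi}
\end{equation}
where $b_y:=(\ee^uA(y)\beta(y))\wedge1$. We have used that $(\ee^uB)\wedge1=(\sum_yb_y)\wedge1$.

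\medskip

{\it Second step: proof of \eqref{tail}.} By \eqref{rec}, $\beta\le B+\lambda$, so \eqref{Phi} gives $\Phi\le\lambda$ on $\R$. For $u\le0$ we have $G(u)=\mu$, whence $0\le\Phi(u)\le\mu\,\P\{\xi>-u\}\le C\mu\,\ee^{\delta u}$. It follows that
\begin{equation}
0\le\int_{-\infty}^0\Phi(t)\dd t\le CR,
\quad\hbox{where }
R:=\int_0^\infty\big(\lambda\wedge\mu\ee^{-\delta t}\big)\dd t=\frac\lambda\delta\Big(1+\log\frac\mu\lambda\Big).
\label{R}
\end{equation}
As $\mu\le1$, we have $R\le C\rho$. So for $0\le u\le\ell$, the right-hand side of \eqref{taylor} is at most $CR+\lambda\ell\le C\rho$. Since $g(u+w)\ge\ee^{-w}g(u)$ for $w\ge0$, the left-hand side is at least $\frac{\sigma^2}{2}\E[\ee^{-\zeta}{\bf 1}_{\{\zeta>0\}}]\,g(u)$. For $u\ge\ell$, we simply have $g(u)\le\ee^{-u}\le\rho$. Thus
\begin{equation}
g(u)\le C\rho,\qquad u\in\R .
\label{g}
\end{equation}
Taking $\ee^{-u}=\rho t$ gives \eqref{tail}.

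\medskip

{\it Third step: proof of \eqref{mean}.} From \eqref{g} and $G(\ell)\le\rho$, we get
\begin{equation}
G(\ell-w)\le C\rho\,(1+w),\qquad w\ge0 .
\label{G}
\end{equation}
In particular $\mu=G(0)\le C\lambda(\log\frac1\lambda)^2$, which improves the bound on $R$ to $R=o(\rho)$ as $\lambda\to0$.

We now bound $\Phi(u)$ from below for $u\ge0$, taking the two terms of \eqref{Phi} in turn. Put $p:=\ee^uG(u)=\E[(\ee^u\beta)\wedge1]$.

The variable $\beta\wedge\ee^{-u}-B\wedge\ee^{-u}$ is non-negative on $\{\beta>\ee^{-u}\}$, an event of probability at most $p$. On the complement, it is at least $\beta-B=\lambda-\beta B$. Moreover $\E(B)=\mu$, so that $\E(\beta B)=\lambda$ by \eqref{rec}. Hence
$$
\E\big[\beta\wedge\ee^{-u}-B\wedge\ee^{-u}\big]
\ge\lambda(1-p)-\E\big[\beta B\,{\bf 1}_{\{\beta\le\ee^{-u}\}}\big]
\ge\lambda-\lambda p-\big(\lambda\wedge\mu\ee^{-u}\big).
$$

For the second term, let $b:=\sum_{|y|=1}b_y$. If $b>1$, then $b-1\le b^2-b\le\sum_{y\ne z}b_yb_z$, because $b_y^2\le b_y$. So $(b-1)^+\le b\wedge\sum_{y\ne z}b_yb_z$. Given $\F_1$, the $b_y$ are independent, with means at most $(1+A(y))\,p$. By \eqref{M},
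$$
\E[(b-1)^+]\le\E\big[(Mp)\wedge(Mp)^2\big]\le Cp^{1+\eta}.
$$

For $0\le u\le\ell$, we have $\ee^{-u}=\rho\,\ee^{\ell-u}$, while $p\le C(1+\ell-u)\,\ee^{-(\ell-u)}$ by \eqref{G}. Thus $\lambda p+C\ee^{-u}p^{1+\eta}\le C\rho\,\ee^{-\eta(\ell-u)/2}$, and \eqref{Phi} gives
$$
0\le\lambda-\Phi(u)\le\big(\lambda\wedge\mu\ee^{-\delta u}\big)+C\rho\,\ee^{-\eta(\ell-u)/2},
\qquad0\le u\le\ell .
$$
We insert this and \eqref{R} into \eqref{taylor}, and find
$$
\Big|\frac{\sigma^2}{2}\,\E[g(u+\zeta)]-\lambda u\Big|\le CR+C\rho\,\ee^{-\eta(\ell-u)/2},
\qquad0\le u\le\ell .
$$
Fix $v\ge0$, take $\lambda$ so small that $\ell\ge v$, and integrate over $u\in[\ell-v,\ell]$. Since $\lambda\ell/\rho\to1$ and $R=o(\rho)$, we arrive at
$$
\Big|\frac{\sigma^2}{2}\,\E\big[G(\ell-v+\zeta)-G(\ell+\zeta)\big]-\rho v\Big|\le C\rho+o(\rho),
$$
with $C$ independent of $v$. By \eqref{g}, $G$ is $C\rho$-Lipschitz. So the last expectation differs from $G(\ell-v)$ by at most $G(\ell)+2C\rho\,\E|\zeta|$, which is again bounded by a constant times $\rho$. As $G(\ell-v)=\rho\,\E[Y(\varnothing)\wedge\ee^v]$, this proves \eqref{mean}.\hfill$\Box$

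\section{Proof of Theorem \ref{t:main} and Corollary \ref{c:main}}
\label{s:end}

Let $r_n:=n/\log n$ and $\kappa:=\sigma^2/(4D_\infty)$, so that $0<\kappa<\infty$, $\P^*$-a.s.

\medskip

\noindent{\it Proof of Theorem \ref{t:main}.} For rational $q>0$, let $t_n(q):=\tau_{\lfloor qr_n\rfloor}$. Since $r_n\log r_n\sim n$, Propositions \ref{p:time} and \ref{p:space} give
$$
\frac{t_n(q)}{n}\to\frac q\kappa,
\qquad
\sup_{x\in\T}\Big|\frac{L_{t_n(q)}(x)}{r_n}-q\,\ee^{-U(x)}\Big|\to0,
\qquad\hbox{in $\p^*$-probability.}
$$
Any subsequence has a further subsequence along which these limits hold $\p^*$-a.s., for all rational $q$ simultaneously. Along it, for rationals $0<q<\kappa<q'$, we eventually have $t_n(q)\le n\le t_n(q')$. Local times are non-decreasing in time, so along this subsequence,
$$
\limsup_n\,\sup_{x\in\T}\Big|\frac{L_n(x)}{r_n}-\kappa\,\ee^{-U(x)}\Big|\le(q'-q)\max_{x\in\T}\ee^{-U(x)} .
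$$
Letting $q'-q\to0$ proves \eqref{uniform}. The left-hand side of \eqref{quenched} is at most the $P_\omega$-probability that the supremum in \eqref{uniform} exceeds $\varepsilon$. The $\P^*$-expectation of this probability tends to $0$, and \eqref{quenched} follows.\hfill$\Box$

\bigskip

\noindent{\it Proof of Corollary \ref{c:main}.} Since $U(x)\to\infty$ as $|x|\to\infty$, the gap
$$
\gamma:=\max_{x\in\T}\ee^{-U(x)}-\sup_{x\in\T\setminus\mathscr{U}_{\min}}\ee^{-U(x)}
$$
is positive, $\P^*$-a.s. If the supremum in \eqref{uniform} is less than $\kappa\gamma/2$, then every vertex of $\mathscr{U}_{\min}$ has a larger local time than every vertex of $\T\setminus\mathscr{U}_{\min}$, so $\mathscr{A}_n\subset\mathscr{U}_{\min}$. By \eqref{uniform}, this happens with $\p^*$-probability tending to $1$.\hfill$\Box$

\begin{thebibliography}{99}
\small

\bibitem{A13}
A\"id\'ekon, E. (2013). Convergence in law of the minimum of a branching random walk. {\it Ann. Probab.} {\bf 41}, 1362--1426.

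\bibitem{AR}
A\"id\'ekon, E. and de Raph\'elis, L. (2017). Scaling limit of the recurrent biased random walk on a Galton--Watson tree. {\it Probab. Theory Related Fields} {\bf 169}, 643--666.

\bibitem{BG}
Bass, R.F. and Griffin, P.S. (1985). The most visited site of Brownian motion and simple random walk. {\it Z. Wahrsch. Verw. Gebiete} {\bf 70}, 417--436.

\bibitem{B77}
Biggins, J.D. (1977). Martingale convergence in the branching random walk. {\it J. Appl. Probab.} {\bf 14}, 25--37.

\bibitem{BK}
Biggins, J.D. and Kyprianou, A.E. (2004). Measure change in multitype branching. {\it Adv. Appl. Probab.} {\bf 36}, 544--581.

\bibitem{BM}
Boutaud, P. and Maillard, P. (2019). A revisited proof of the Seneta--Heyde norming for branching random walks under optimal assumptions. arXiv:1902.05330.

\bibitem{BIM}
Buraczewski, D., Iksanov, A. and Mallein, B. (2020). On the derivative martingale in a branching random walk. arXiv:2002.05215.

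\bibitem{CRH}
Chen, D., de Raph\'elis, L. and Hu, Y. (2016). Favorite sites of randomly biased walks on a supercritical Galton--Watson tree. arXiv:1611.04497.

\bibitem{CR}
Chen, X. and de Raph\'elis, L. (2020). Maximal local time of randomly biased random walks on a Galton--Watson tree. arXiv:2009.13816.

\bibitem{DL}
Durrett, R. and Liggett, T.M. (1983). Fixed points of the smoothing transformation. {\it Z. Wahrsch. Verw. Gebiete} {\bf 64}, 275--301.

\bibitem{ER}
Erd\H os, P. and R\'ev\'esz, P. (1984). On the favourite points of a random walk. In: {\it Mathematical Structures -- Computational Mathematics -- Mathematical Modelling} {\bf 2}, 152--157. Sofia.

\bibitem{FHS}
Faraud, G., Hu, Y. and Shi, Z. (2012). Almost sure convergence for stochastically biased random walks on trees. {\it Probab. Theory Related Fields} {\bf 154}, 621--660.

\bibitem{Goldie}
Goldie, C.M. (1991). Implicit renewal theory and tails of solutions of random equations. {\it Ann. Appl. Probab.} {\bf 1}, 126--166.

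\bibitem{Hu}
Hu, Y. (2014). Local times of subdiffusive biased walks on trees. arXiv:1412.4507.

\bibitem{HS00}
Hu, Y. and Shi, Z. (2000). The problem of the most visited site in random environment. {\it Probab. Theory Related Fields} {\bf 116}, 273--302.

\bibitem{HS07}
Hu, Y. and Shi, Z. (2007). A subdiffusive behaviour of recurrent random walk in random environment on a regular tree. {\it Probab. Theory Related Fields} {\bf 138}, 521--549.

\bibitem{HS15}
Hu, Y. and Shi, Z. (2015). The most visited sites of biased random walks on trees. {\it Electron. J. Probab.} {\bf 20}, 1--14. arXiv:1502.02831.

\bibitem{HS16}
Hu, Y. and Shi, Z. (2016). The slow regime of randomly biased walks on trees. {\it Ann. Probab.} {\bf 44}, 3893--3933. arXiv:1501.07700.

\bibitem{Lyons}
Lyons, R. (1997). A simple path to Biggins' martingale convergence for branching random walk. In: {\it Classical and Modern Branching Processes}, IMA Vol. Math. Appl. {\bf 84}, 217--221. Springer, New York.

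\bibitem{LP}
Lyons, R. and Pemantle, R. (1992). Random walk in a random environment and first-passage percolation on trees. {\it Ann. Probab.} {\bf 20}, 125--136.

\end{thebibliography}

\end{document}
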